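\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Semigroups of nonexpansive mappings in reflexive spaces]{Common fixed points for semigroups of nonexpansive mappings on unbounded sets in reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Zhang proved that a semigroup $S$ of nonexpansive mappings on a closed convex set $C$ in a Hilbert space has a common fixed point if it has a bounded orbit and satisfies suitable amenability or reversibility conditions. We replace the Hilbert space by an arbitrary reflexive Banach space. With no assumption on $S$ other than a bounded orbit, we find a point $z\in C$ whose entire orbit can be sent arbitrarily close to $z$ by a single member of $S$. It follows that the common fixed points form a nonempty nonexpansive retract of $C$ when $S$ is left reversible, and also when its action is distal. In particular, this holds for every group, amenable or not. The mappings need not be weakly continuous. The proof reduces the semigroup to one nonexpansive mapping on a Bochner space, to which OpenAI's recent fixed point theorem applies.
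\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonempty closed convex subset of a Banach space $E$. A mapping $T\colon C\to C$ is \emph{nonexpansive} if it does not increase distances. For bounded $C$, such a mapping has a fixed point if $E$ is uniformly convex \cite{Browder} or, more generally, if $C$ is weakly compact and has normal structure \cite{Kirk}. Alspach \cite{Alspach} showed that weak compactness alone is not enough. Whether reflexivity of $E$ is enough was a long-standing question, answered affirmatively in a recent preprint of OpenAI \cite{OpenAI}.

Now let a semigroup $S$ act on $C$ by nonexpansive mappings, where $C$ may be unbounded. A common fixed point can exist only if the orbits are bounded, and one asks when this condition is sufficient. In a Hilbert space it is sufficient for commutative $S$; see Atsushiba and Takahashi \cite{AT}. Lau and Zhang \cite[Theorem~4.3]{LZ}, also in Hilbert spaces, treated semitopological semigroups for which one of the spaces $C_b(S)$, $LUC(S)$, $AP(S)$, $WAP(S)$ has a left invariant mean, under a matching continuity assumption on the action. They also treated separable left reversible semigroups whose action is weakly jointly continuous \cite[Theorem~4.8]{LZ}. Their arguments depend on the inner product.

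Outside Hilbert spaces, the earlier results for weakly compact $C$ restrict the geometry, the mappings or the semigroup. Under normal structure, Brodski\u{\i} and Milman \cite{BM} found a point fixed by all surjective isometries, and Lim \cite{Lim} proved a common fixed point theorem for left reversible semigroups. For weakly continuous mappings, Wi\'snicki obtained common fixed points under amenability assumptions \cite{W2} and for distal actions \cite{W1}; the latter is a nonlinear form of Ryll-Nardzewski's theorem \cite{RN}. Without normal structure or weak continuity, Bruck \cite{Bruck} passed from single mappings to commuting families, and he asked whether left reversibility could replace commutativity \cite[Remark~3]{Bruck}. Recently Borzdy\'nski \cite{Borz} did this for elementary amenable groups and for finite left amenable semigroups. Combined with \cite{OpenAI}, the theorems of Bruck and Borzdy\'nski are the closest results known to us for general reflexive spaces.

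In this paper we prove a theorem valid for \emph{every} semigroup. If $E$ is reflexive and some orbit is bounded, then there is $z\in C$ with
\[
\inf_{w\in S}\ \sup_{u\in S}\|wuz-z\|=0
\]
(Theorem~\ref{focal}). Left reversibility, an invariant mean, or distality each force such a point to be fixed. We deduce that the fixed point theorems of Lau and Zhang quoted above hold in all reflexive spaces, the left reversible one without separability or joint continuity, and that the fixed point set is a nonexpansive retract (Theorem~\ref{main}). This answers Bruck's question for reflexive spaces. It also covers all groups and all semigroups of isometries (Corollary~\ref{discrete}). In the case of $C_b(S)$ we assume that every orbit map is weakly continuous, where \cite{LZ} needs only one. Example~\ref{one orbit} shows that this change is necessary even in dimension two.

The theorem of \cite{OpenAI} is used only through its statement. We apply it to a skew product mapping on a Bochner space over the dyadic odometer. Such skew products are familiar from random ergodic theorems, which underlie Ryll-Nardzewski's original argument, and the words that occur are those of Toeplitz sequences \cite{JK}. The new step is a diagonal choice of the letters of these words, which forces almost every value of every fixed point of the skew product to have the property displayed above. This step works in any Banach space.

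Section~\ref{prelim} fixes notation and lists the known results we need. In Section~\ref{sec focal} we construct the point $z$, and in Section~\ref{sec fixed} we derive the common fixed point theorems. Section~\ref{sec Hilbert} deals with attractive points of nonconvex sets in Hilbert spaces. Section~\ref{sec problems} contains examples, which answer two problems of \cite{LZ} negatively, and some open problems.

\section{Preliminaries and notations}\label{prelim}

Banach spaces may be real or complex. We write $B(x,r)$ for a closed ball and $\co A$ for the convex hull of $A$.

A \emph{nonexpansive representation} of a semigroup $S$ on a set $C\subset E$ is a family $\Sc=\{T_s:s\in S\}$ of nonexpansive self mappings of $C$ with $T_{st}=T_sT_t$. We abbreviate $T_sx$ to $sx$ and denote the set of common fixed points by $F(\Sc)$. Let $S^1$ be $S$ with a new identity $1$ adjoined, acting as the identity mapping. Since $\|sx-sc\|\le\|x-c\|$, all orbits are bounded as soon as one orbit $Sc$ is bounded. We then call $\Sc$ \emph{bounded}. We call $\Sc$ \emph{distal} if $\inf_{s\in S}\|sx-sy\|>0$ whenever $x\ne y$. A set $F\subset C$ is a \emph{nonexpansive retract} of $C$ if some nonexpansive mapping $C\to F$ is the identity on $F$.

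The following theorem is at present a preprint, released with a Lean formalization. It is stated there for real spaces, and the complex case follows by restricting scalars.

\begin{thm}[{\cite[Theorem~1.1]{OpenAI}}]\label{OAI}
Every nonexpansive self mapping of a nonempty bounded closed convex subset of a reflexive Banach space has a fixed point.
\end{thm}

We use it in the following form.

\begin{lemma}\label{single}
Let $D$ be a closed convex subset of a reflexive Banach space and let $U\colon D\to D$ be nonexpansive. If $(U^kd)_{k\ge1}$ is bounded for some $d\in D$, then $U$ has a fixed point.
\end{lemma}

\begin{proof}
The function $r(x)=\limsup_k\|x-U^kd\|$ is convex and continuous on $D$. It satisfies $r(Ux)\le r(x)$ and $\|x-d\|\le r(x)+r(d)$. Hence $\{x\in D:r(x)\le r(d)\}$ is nonempty, bounded, closed, convex and $U$-invariant, and Theorem~\ref{OAI} applies.
\end{proof}

A \emph{semitopological semigroup} is a semigroup with a Hausdorff topology in which multiplication is separately continuous. It is \emph{left reversible} if $\overline{sS}\cap\overline{tS}\neq\emptyset$ for all $s,t\in S$. Let $C_b(S)$ be the space of bounded continuous functions on $S$, and put $(\ell_sg)(t)=g(st)$. A function $g\in C_b(S)$ belongs to $LUC(S)$ if $s\mapsto\ell_sg$ is norm continuous. It belongs to $AP(S)$, respectively $WAP(S)$, if $\{\ell_sg:s\in S\}$ is relatively norm compact, respectively relatively weakly compact. A \emph{left invariant mean} (LIM) on one of these spaces is a positive linear functional $\mu$ with $\mu(1)=1$ and $\mu(\ell_sg)=\mu(g)$ for all $s$ and $g$.

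The mappings $s\mapsto sx$ $(x\in C)$ are the \emph{orbit maps}. The word ``weakly'' before a continuity property means that $C$ carries its weak topology $\mathrm{wk}$. In particular, the action is \emph{weakly quasi-equicontinuous} if the closure of $\Sc$ in $(C,\mathrm{wk})^C$ consists of weakly continuous mappings. For $f\in E^*$ and $x\in C$ put $f_x(s)=f(sx)$. The next lemma is standard; compare \cite[Section~2]{LZ}.

\begin{lemma}\label{coefficients}
Let $\Sc$ be a bounded, weakly separately continuous, nonexpansive representation of a semitopological semigroup $S$ on a closed convex subset $C$ of a reflexive space $E$. Let $x\in C$ and $f\in E^*$. If the action is weakly jointly continuous, weakly equicontinuous or weakly quasi-equicontinuous, then $f_x$ belongs to $LUC(S)$, $AP(S)$ or $WAP(S)$ respectively.
\end{lemma}

\begin{proof}
Let $K\subset C$ be the weak closure of $Sx$. It is compact in the weak topology. Put $g_s=f\circ T_s|_K\in C(K)$. The bounded linear operator $C(K)\to C_b(S)$ taking $g$ to $t\mapsto g(tx)$ sends $g_s$ to $\ell_sf_x$.

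In the first case $s\mapsto g_s$ is norm continuous, by compactness of $K$. In the second case $\{g_s\}$ is relatively norm compact, by the Arzel\`a--Ascoli theorem. In the third case the closure of $\Sc$ in $(C,\mathrm{wk})^C$ is compact by Tychonoff's theorem. So the bounded set $\{g_s\}$ is relatively compact in $C(K)$ for pointwise convergence, and hence relatively weakly compact by Grothendieck's theorem \cite{Groth}.
\end{proof}

Let $\Omega$ be the compact group of $2$-adic integers with its Haar probability measure, and put $\Omega_n=2^n\Omega$ for $n\ge0$. The cosets $j+\Omega_n$, $0\le j<2^n$, partition $\Omega$ into sets of measure $2^{-n}$, and these partitions generate the Borel $\sigma$-algebra. The \emph{odometer} $\omega\mapsto\omega+1$ preserves the measure and is ergodic. For $\omega\neq0$ let $\nu(\omega)$ be the largest $n$ with $\omega\in\Omega_n$. Then
\begin{equation}\label{valuation}
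\nu(\omega+j)=\nu(j)<n\qquad(\omega\in\Omega_n,\ 1\le j<2^n).
\end{equation}
If $C\subset E$ is closed and convex, then $L^2(\Omega;C)$ denotes the set of functions in the Bochner space $L^2(\Omega;E)$ with almost all values in $C$. It is closed and convex. If $E$ is reflexive, so is $L^2(\Omega;E)$ \cite[Chapter~IV]{DU}.

\section{Focal points of nonexpansive representations}\label{sec focal}

Throughout this section $C$ is a nonempty closed convex subset of a Banach space $E$, and $\Sc$ is a bounded nonexpansive representation of a semigroup $S$ on $C$. Define
\[
\rho(x)=\inf_{w\in S^1}\ \sup_{u\in S^1}\|wux-x\|\qquad(x\in C).
\]
Replacing $w$ by $ws$ does not increase the supremum, so the infimum may equally be taken over $w\in S$. We call $z\in C$ a \emph{focal point} of $\Sc$ if $\rho(z)=0$. Thus $z$ is focal exactly when for each $\ep>0$ there is $w\in S$ with
\begin{equation}\label{focal def}
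wS^1z\subset B(z,\ep).
\end{equation}
Common fixed points are focal. The converse fails: for the semigroup of all constant mappings of $C$, every point is focal.

\begin{lemma}\label{rho}
For $x,y\in C$ and $s\in S^1$ we have $|\rho(x)-\rho(y)|\le2\|x-y\|$ and $\rho(sx)\le\rho(x)$.
\end{lemma}

\begin{proof}
Each function $x\mapsto\|wux-x\|$ is $2$-Lipschitz, and the suprema are finite because orbits are bounded. This gives the first assertion. For every $w\in S^1$,
\[
\rho(sx)\le\sup_{u\in S^1}\|swusx-sx\|\le\sup_{u\in S^1}\|wusx-x\|\le\sup_{u\in S^1}\|wux-x\|.
\]
Taking the infimum over $w$ gives the second.
\end{proof}

\begin{lemma}\label{separable}
There are a submonoid $S_0$ of $S^1$ and a nonempty separable closed convex $S_0$-invariant set $C_0\subset C$ such that every focal point for the action of $S_0$ on $C_0$ is a focal point of $\Sc$.
\end{lemma}

\begin{proof}
Fix $c\in C$ and put $\Sigma_1=\{1\}$, $D_1=\{c\}$. Suppose that a countable submonoid $\Sigma_k\subset S^1$ and a countable set $D_k\subset C$ are given. Choose a countable submonoid $\Sigma_{k+1}\supset\Sigma_k$ such that
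\[
\sup_{u\in\Sigma_{k+1}}\|wux-x\|=\sup_{u\in S^1}\|wux-x\|\qquad(w\in\Sigma_k,\ x\in D_k).
\]
Let $D_{k+1}$ consist of the rational convex combinations of points of $\Sigma_{k+1}D_k$.

Put $S_0=\bigcup_k\Sigma_k$ and let $C_0$ be the closure of $\bigcup_kD_k$. Then $C_0$ is separable, convex and $S_0$-invariant. For $w\in S_0$ the equality
\[
\sup_{u\in S_0}\|wux-x\|=\sup_{u\in S^1}\|wux-x\|
\]
holds on $\bigcup_kD_k$. Both sides are $2$-Lipschitz in $x$, so it holds on $C_0$. The lemma follows.
\end{proof}

With a sequence $(u_n)_{n\ge0}$ in $S^1$ we associate a mapping $U$ on $L^2(\Omega;C)$ by
\begin{equation}\label{U}
(U\phi)(\omega)=u_{\nu(\omega+1)}\,\phi(\omega+1)\qquad(\omega\neq-1).
\end{equation}

\begin{lemma}\label{skew}
$U$ is a nonexpansive self mapping of $L^2(\Omega;C)$ with a bounded orbit.
\end{lemma}

\begin{proof}
On each of the countably many sets $\{\omega:\nu(\omega+1)=n\}$, the function $U\phi$ is a continuous mapping composed with a translate of $\phi$. So it is strongly measurable. For $c\in C$,
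\[
\|(U\phi)(\omega)-c\|\le\|\phi(\omega+1)-c\|+\sup_{s\in S^1}\|sc-c\|,
\]
whence $U\phi\in L^2(\Omega;C)$. We also have $\|(U\phi)(\omega)-(U\psi)(\omega)\|\le\|\phi(\omega+1)-\psi(\omega+1)\|$. Since the measure is translation invariant, $U$ is nonexpansive. Finally, all iterates of the constant function $c$ take their values in the bounded set $S^1c$.
\end{proof}

The next proposition is the main step. It makes no assumption on $E$.

\begin{prop}\label{transfer}
Suppose that $C$ is separable. Then the sequence $(u_n)$ can be chosen so that, whenever $\phi\in L^2(\Omega;C)$ and $U\phi=\phi$, the point $\phi(\omega)$ is focal for almost every $\omega$.
\end{prop}

\begin{proof}
\emph{Step 1: a dense sequence of step functions.} There are functions $\psi_n\colon\Omega\to C$ $(n\ge0)$ such that $\psi_n$ is constant on each coset of $\Omega_n$ and
\begin{equation}\label{dense}
\inf_{n\ge0}\int_\Omega\|\phi(\omega)-\psi_n(\omega)\|\,d\omega=0\qquad\text{for every }\phi\in L^2(\Omega;C).
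\end{equation}
Indeed, let $D$ be a countable dense subset of $C$. List as $\chi_1,\chi_2,\dots$ the $D$-valued functions that are constant on the cosets of some $\Omega_n$. The conditional expectations of $\phi$ with respect to the coset partitions take values in $C$ and converge to $\phi$ in $L^1$. So $\phi$ lies in the $L^1$-closure of $\{\chi_k\}$. Choose $n_1<n_2<\cdots$ with $\chi_k$ constant on the cosets of $\Omega_{n_k}$. Put $\psi_{n_k}=\chi_k$, and let the remaining $\psi_n$ be constant.

\emph{Step 2: the choice of $(u_n)$.} We write
\[
p_0=1,\qquad p_j=u_{\nu(1)}u_{\nu(2)}\cdots u_{\nu(j)}\quad(j\ge1),\qquad w_n=p_{2^n-1}.
\]
For example, $w_0=1$, $w_1=u_0$ and $w_2=u_0u_1u_0$. The elements $p_j$ with $j<2^n$ involve only $u_0,\dots,u_{n-1}$, and $p_{2^n}=w_nu_n$.

Let $n\ge0$ and suppose that $u_k$ has been chosen for all $k<n$. Then $w_n$ and the point
\[
y_n=2^{-n}\sum_{j=0}^{2^n-1}p_j\,\psi_n(j)\in C
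\]
are already determined. Since $\sup_{u\in S^1}\|w_nuy_n-y_n\|\ge\rho(y_n)$, we can choose $u_n\in S^1$ with
\begin{equation}\label{choice}
\|w_nu_ny_n-y_n\|\ge\tfrac12\rho(y_n).
\end{equation}
This defines the sequence, and hence $U$.

\emph{Step 3: $\rho$ is constant along a fixed point.} Let $U\phi=\phi$. Outside a null set invariant under integer translations,
\begin{equation}\label{equation}
\phi(\omega)=u_{\nu(\omega+1)}\,\phi(\omega+1).
\end{equation}
We discard this null set. By Lemma~\ref{rho}, the function $\rho\circ\phi$ is integrable and $\rho(\phi(\omega))\le\rho(\phi(\omega+1))$. The two sides have the same integral, so they are equal almost everywhere. By ergodicity there is a constant $r\ge0$ with $\rho(\phi(\omega))=r$ almost everywhere. We must show that $r=0$.

\emph{Step 4: the estimate.} Fix $n$ and put $\ep_n=\int_\Omega\|\phi-\psi_n\|$. Iterating \eqref{equation} and using \eqref{valuation}, we get
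\begin{equation}\label{tower}
\phi(\omega)=p_j\,\phi(\omega+j)\qquad(\omega\in\Omega_n,\ 0\le j<2^n).
\end{equation}
For such $\omega$ and $j$ we also have $\psi_n(j)=\psi_n(\omega+j)$. Averaging \eqref{tower} over $j$ and using nonexpansiveness of $p_j$ gives
\[
\|\phi(\omega)-y_n\|\le2^{-n}\sum_{j=0}^{2^n-1}\|\phi(\omega+j)-\psi_n(\omega+j)\|\qquad(\omega\in\Omega_n).
\]
The sets $j+\Omega_n$ partition $\Omega$, so
\begin{equation}\label{base}
\int_{\Omega_n}\|\phi(\omega)-y_n\|\,d\omega\le2^{-n}\ep_n.
\end{equation}

Now use \eqref{tower} with $n+1$ in place of $n$ and $j=2^n$. For $\omega\in\Omega_{n+1}$ it reads $\phi(\omega)=w_nu_n\phi(\omega+2^n)$, and therefore
\[
\|w_nu_ny_n-y_n\|\le\|y_n-\phi(\omega+2^n)\|+\|\phi(\omega)-y_n\|.
\]
Integrate this over $\Omega_{n+1}$. As $\Omega_n$ is the disjoint union of $\Omega_{n+1}$ and $2^n+\Omega_{n+1}$, inequality \eqref{base} yields
\[
2^{-n-1}\|w_nu_ny_n-y_n\|\le2^{-n}\ep_n.
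\]
By \eqref{choice}, $\rho(y_n)\le4\ep_n$. On the other hand, Lemma~\ref{rho} gives $r\le\rho(y_n)+2\|\phi(\omega)-y_n\|$ almost everywhere. Averaging over $\Omega_n$ and using \eqref{base} once more, we obtain
\[
r\le\rho(y_n)+2\ep_n\le6\ep_n.
\]
This holds for every $n$, so $r=0$ by \eqref{dense}.
\end{proof}

\begin{thm}\label{focal}
Let $C$ be a nonempty closed convex subset of a reflexive Banach space $E$, and let $\Sc$ be a nonexpansive representation of an arbitrary semigroup $S$ on $C$. If $Sc$ is bounded for some $c\in C$, then $\Sc$ has a focal point in $C$.
\end{thm}

\begin{proof}
By Lemma~\ref{separable} we may assume that $C$ is separable. Choose $(u_n)$ as in Proposition~\ref{transfer}. The space $L^2(\Omega;E)$ is reflexive, so Lemmas~\ref{skew} and~\ref{single} give $\phi\in L^2(\Omega;C)$ with $U\phi=\phi$. Almost every value of $\phi$ is a focal point.
\end{proof}

\begin{remark}
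If $E$ is uniformly convex, so is $L^2(\Omega;E)$. In that case Browder's theorem \cite{Browder} can replace Theorem~\ref{OAI} throughout the paper.
\end{remark}

\section{Common fixed points in reflexive spaces}\label{sec fixed}

We first give two criteria for a focal point to be fixed.

\begin{lemma}\label{focal fixed}
A focal point $z$ of a nonexpansive representation $\Sc$ belongs to $F(\Sc)$ if $\Sc$ is distal, or if
\begin{equation}\label{hulls}
\dist\bigl(\co(sSz),\co(tSz)\bigr)=0\qquad(s,t\in S).
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in S$ and $\ep>0$, and take $w$ as in \eqref{focal def}. Then $\|wsz-wz\|\le2\ep$. As $\ep$ is arbitrary, distality forces $sz=z$.

For the second criterion, note that \eqref{focal def} and nonexpansiveness give $swSz\subset B(sz,\ep)$. Balls are convex, so
\[
\co(wSz)\subset B(z,\ep),\qquad\co(swSz)\subset B(sz,\ep).
\]
Applying \eqref{hulls} to $w$ and $sw$ gives $\|sz-z\|\le2\ep$. Hence $sz=z$.
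\end{proof}

The following lemma uses the compact semigroup method of Bruck \cite{Bruck}. We give the proof because $C$ may be unbounded.

\begin{lemma}\label{retract}
Let $\Sc$ be a nonexpansive representation on a closed convex subset $C$ of a reflexive space. Suppose that $F(\Sc)$ is nonempty and meets every nonempty bounded closed convex $S$-invariant subset of $C$. Then $F(\Sc)$ is a nonexpansive retract of $C$.
\end{lemma}

\begin{proof}
Fix $p\in F(\Sc)$. Let $\Nc$ be the set of nonexpansive self mappings of $C$ that fix every point of $F(\Sc)$. It is a convex semigroup containing $\Sc$. By weak lower semicontinuity of the norm, $\Nc$ is a closed subset of the compact space
\[
\prod_{x\in C}\bigl(C\cap B(p,\|x-p\|),\mathrm{wk}\bigr).
\]
For each $h\in\Nc$ the mapping $g\mapsto gh$ is continuous, so $\Nc h$ is a closed left ideal. By Zorn's lemma $\Nc$ has a minimal nonempty closed left ideal $L$. Take $R\in L$.

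Let $x\in C$. The set $\{gRx:g\in\Nc\}$ is weakly compact, convex and $S$-invariant. Hence $gRx\in F(\Sc)$ for some $g\in\Nc$. Minimality gives $\Nc gR=L$, so $R=hgR$ for some $h\in\Nc$. Then $Rx=h(gRx)=gRx\in F(\Sc)$. Thus $R$ is the required retraction.
\end{proof}

\begin{thm}\label{general}
Let $\Sc$ be a bounded nonexpansive representation of a semigroup $S$ on a nonempty closed convex subset $C$ of a reflexive Banach space. Suppose that $\Sc$ is distal, or that \eqref{hulls} holds for every $z\in C$. Then $F(\Sc)$ is a nonempty nonexpansive retract of $C$.
\end{thm}

\begin{proof}
By Theorem~\ref{focal}, each nonempty closed convex $S$-invariant subset of $C$, including $C$ itself, contains a focal point. This point is a common fixed point by Lemma~\ref{focal fixed}. Now apply Lemma~\ref{retract}.
\end{proof}

We can now extend the fixed point theorems of \cite{LZ}.

\begin{thm}\label{main}
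Let $C$ be a nonempty closed convex subset of a reflexive Banach space $E$, and let $\Sc$ be a nonexpansive representation of a semitopological semigroup $S$ on $C$ such that $Sc$ is bounded for some $c\in C$. Then $F(\Sc)$ is a nonempty nonexpansive retract of $C$ in each of the following cases.
\begin{enumerate}
\item $C_b(S)$ has a LIM and the orbit maps are weakly continuous.
\item $LUC(S)$ has a LIM and the action is weakly jointly continuous.
\item $AP(S)$ has a LIM and the action is weakly separately continuous and weakly equicontinuous.
\item $WAP(S)$ has a LIM and the action is weakly separately continuous and weakly quasi-equicontinuous.
\item $S$ is left reversible and the orbit maps are weakly continuous.
\item $\Sc$ is distal.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{general} it is enough to verify \eqref{hulls} in cases (1)--(5). Let $z\in C$ and $s,t\in S$.

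In cases (1)--(4), let $X$ be the function space named there and let $\mu$ be a LIM on $X$. Then $f_z\in X$ for all $f\in E^*$. This is immediate in case (1) and follows from Lemma~\ref{coefficients} in the other three. If $\co(sSz)$ and $\co(tSz)$ were at positive distance, the Hahn--Banach theorem would give $f\in E^*$ and $\alpha<\beta$ with $\operatorname{Re}f\le\alpha$ on $sSz$ and $\operatorname{Re}f\ge\beta$ on $tSz$. Then
\[
\beta\le\operatorname{Re}\mu(\ell_tf_z)=\operatorname{Re}\mu(f_z)=\operatorname{Re}\mu(\ell_sf_z)\le\alpha,
\]
a contradiction.

In case (5), take $u\in\overline{sS}\cap\overline{tS}$. The point $uz$ lies in the weak closures of both $sSz$ and $tSz$. By Mazur's theorem it lies in the norm closures of both convex hulls, which gives \eqref{hulls}.
\end{proof}

In cases (2)--(4) each $T_s$ is weakly continuous, and for bounded $C$ the existence of a fixed point belongs to the circle of results in \cite{W2}. The main gain is in cases (1), (5) and (6), where no weak continuity of $T_s$ is assumed. For discrete $S$ these cases involve no topological hypothesis at all.

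\begin{cor}\label{discrete}
Let $\Sc$ be a nonexpansive representation of a discrete semigroup $S$ on a nonempty closed convex subset $C$ of a reflexive Banach space. Suppose that $S$ is a group, or is left amenable, or is left reversible, or that every $T_s$ preserves distances. Then $F(\Sc)\neq\emptyset$ if and only if some orbit is bounded. In that case $F(\Sc)$ is a nonexpansive retract of $C$.
\end{cor}

\begin{proof}
The orbit of a fixed point is bounded. For the converse, groups are left reversible, left amenability of a discrete $S$ means that $C_b(S)$ has a LIM, and representations by isometries are distal. Apply cases (5), (1) and (6) of Theorem~\ref{main}.
\end{proof}

Applying this to the semigroup of all isometries of a set into itself gives a form of the Brodski\u{\i}--Milman theorem without normal structure. For uniformly convex spaces it was proved in \cite{LLPV}.

\begin{cor}
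Every nonempty bounded closed convex subset $C$ of a reflexive Banach space contains a point that is fixed by all isometries $C\to C$, surjective or not.
\end{cor}

\section{Attractive points in Hilbert spaces}\label{sec Hilbert}

A point $a\in E$ is an \emph{attractive point} of $\Sc$ if $\|a-tx\|\le\|a-x\|$ for all $x\in C$ and $t\in S$ \cite{AT}. Common fixed points of a nonexpansive representation are attractive, so Theorem~\ref{main} provides attractive points when $C$ is closed and convex. In a Hilbert space, \cite[Theorem~4.8]{LZ} provides them for weakly closed sets that need not be convex. We show that separability, weak closedness and joint continuity can be removed from this statement too. The argument is a variant of the asymptotic center method and does not use Theorem~\ref{OAI}.

\begin{prop}
Let $\Sc$ be a nonexpansive representation of a left reversible semitopological semigroup $S$ on a subset $C$ of a Hilbert space $H$. Suppose that $s\mapsto sc$ is bounded and weakly continuous for some $c\in C$. Then $\Sc$ has an attractive point.
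\end{prop}

\begin{proof}
All measures in this proof are finitely supported probability measures on $H$. Let $b(m)$ be the barycenter of $m$, and let $V(m)=\frac12\iint\|y-y'\|^2\,dm(y)\,dm(y')$ be its variance. Then
\begin{gather}
\int\|y-x\|^2\,dm(y)=\|b(m)-x\|^2+V(m)\qquad(x\in H),\label{var1}\\
V\Bigl(\frac{m+m'}2\Bigr)=\frac{V(m)+V(m')}2+\frac{\|b(m)-b(m')\|^2}4.\label{var2}
\end{gather}

Let $K_s$ be the weak closure of $sSc$. If $u\in\overline{sS}$, then $uS\subset\overline{sS}$ and so $K_u\subset K_s$. By left reversibility, any two of the sets $K_s$ contain a third. Let $\theta_s$ be the supremum of $V(m)$ over measures on $K_s$. For fixed weights, $V$ is weakly lower semicontinuous as a function of the atoms, so $\theta_s$ is also the supremum over measures on $sSc$. Put $\theta=\inf_s\theta_s$.

Call $m$ \emph{$\ep$-good} if $V(m)\ge\theta-\ep$ and $m$ is carried by some $K_s$ with $\theta_s\le\theta+\ep$. Such measures exist for every $\ep>0$. By \eqref{var2}, two $\ep$-good measures with the same $s$ have barycenters within $\sqrt{8\ep}$ of each other. Two $\ep$-good measures with indices $s$ and $s'$ can both be compared with a measure of variance at least $\theta-\ep$ on some $K_u\subset K_s\cap K_{s'}$. So the barycenters of all $\ep$-good measures form a set of diameter at most $2\sqrt{8\ep}$. As $\ep\downarrow0$, the closures of these sets decrease to a single point $a\in H$.

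Let $t\in S$, $x\in C$ and $\ep>0$, and choose $s$ with $\theta_s\le\theta+\ep$. Every measure on $tsSc$ is the image $tm$ of a measure $m$ on $sSc$, and $V(tm)\le V(m)$. Hence $\theta\le\theta_{ts}\le\theta_s$. Choose $m$ on $sSc$ with $V(tm)\ge\theta-\ep$. Then $m$ and $tm$ are both $\ep$-good, and $V(m)-V(tm)\le2\ep$. Integrating $\|ty-tx\|^2\le\|y-x\|^2$ against $m$ and using \eqref{var1}, we get
\[
\|b(tm)-tx\|^2\le\|b(m)-x\|^2+2\ep.
\]
Letting $\ep\to0$ gives $\|a-tx\|\le\|a-x\|$.
\end{proof}

\section{Some remarks and open problems}\label{sec problems}

In a Hilbert space, case (1) of Theorem~\ref{main} requires only one continuous orbit map \cite[Theorem~4.3]{LZ}. The first example shows that this fails for other norms.

\begin{example}\label{one orbit}
Let $I$ be uncountable. Let $Z$ be the set of functions $\xi\colon I\to\{-1,0,1\}$ that are equal, off a countable set, to a constant $\lambda(\xi)\in\{-1,1\}$. Give $S=\{-1,1\}\times Z$ the product topology and the continuous multiplication
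\[
(\sigma,\xi)(\sigma',\xi')=(\sigma\sigma',\xi|\xi'|).
\]
For countable $J\subset I$ put $Z_J=\{\xi\in Z:\xi|_J=0\}$.

Every continuous scalar function $g$ on $Z$ is constant on some $Z_J$. Otherwise, since countable unions of countable sets are countable, there is $\ep>0$ such that $g$ oscillates by more than $\ep$ on every $Z_J$. The functions with $\lambda=1$ are dense in $Z_J$. So we can choose countable sets $J_1\subset J_2\subset\cdots$ and $\xi_n,\eta_n\in Z_{J_n}$, equal to $1$ off $J_{n+1}$, with $|g(\xi_n)-g(\eta_n)|>\ep$. Both sequences converge to the indicator function of $I\setminus\bigcup_nJ_n$, a contradiction.

For $f\in C_b(S)$, choose $J$ so that $f(1,\cdot)$ and $f(-1,\cdot)$ are constant on $Z_J$, and let $\mu(f)$ be the average of the two constants. This does not depend on $J$. It defines a LIM, because $\xi|\xi'|\in Z_J$ whenever $\xi'\in Z_J$.

On $\mathbb R^2$ with the maximum norm,
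\[
T_{(\sigma,\xi)}(x,y)=\bigl(\sigma x,\ \lambda(\xi)(1-|x|)\bigr)
\]
is a bounded nonexpansive representation of $S$. The orbit map of $(1,0)$ is $(\sigma,\xi)\mapsto(\sigma,0)$, which is continuous. But there is no common fixed point, since it would satisfy $x=0$ and $y=1=-1$.
\end{example}

The next example shows that weak separate continuity alone is not enough in cases (2)--(4). Problem~1 of \cite{LZ} asks whether a multiplicative LIM on $LUC(S)$ forces a fixed point for weakly continuous nonexpansive representations with a relatively weakly compact orbit. It is noted there that the answer is positive under weak joint continuity. Under weak separate continuity the example gives a negative answer.

\begin{example}
Let $B$ be the closed unit ball of $\ell^2$, and let $(e_n)$ be the usual basis. Let $S$ consist of all weakly continuous nonexpansive self mappings of $B$, with the topology of pointwise norm convergence. Then $S$ is a topological semigroup, and its action on $B$ is weakly separately continuous. It contains the constant mappings $\kappa_q$ $(q\in B)$, so it has no common fixed point.

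Fix $q\in B$ and define $s_n,t_n\in S$ by
\[
s_n(x)=|x_n|\,q,\qquad t_n(x)=\max_{k\le n}|x_k|\,q.
\]
Then $s_n\to\kappa_0$ and $s_n\kappa_{e_n}=\kappa_q$. For $f\in LUC(S)$ it follows that
\[
|f(\kappa_q)-f(\kappa_0)|\le\|\ell_{s_n}f-\ell_{\kappa_0}f\|_\infty\to0.
\]
Also, $t_n\kappa_{e_m}$ equals $\kappa_q$ for $m\le n$ and $\kappa_0$ for $m>n$. So Grothendieck's double limit criterion \cite{Groth} gives $f(\kappa_q)=f(\kappa_0)$ for $f\in WAP(S)$. Since $s\kappa_0=\kappa_{s(0)}$ for every $s\in S$, evaluation at $\kappa_0$ is a multiplicative LIM on each of $LUC(S)$, $WAP(S)$ and $AP(S)$.
\end{example}

\begin{remark}
Reflexivity cannot be replaced by relative weak compactness of an orbit, even in $c_0$. The classical mapping $Tx=(1-\|x\|,x_1,x_2,\dots)$ of the unit ball of $c_0$ is nonexpansive and has no fixed point, while $T^ne_1=e_{n+1}\to0$ weakly. Thus \cite[Problem~2]{LZ} also has a negative answer.
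\end{remark}

\begin{remark}
Suppose that $E$ is not assumed reflexive, but that $C$ is weakly compact and convex. Then $L^2(\Omega;C)$ is weakly compact in $L^1(\Omega;E)$ \cite{Diestel}. It has the same closed convex subsets for the $L^1$ and $L^2$ norms, so by \v{S}mulian's criterion it is weakly compact in $L^2(\Omega;E)$. Hence the proofs of Theorems~\ref{focal}, \ref{general} and~\ref{main} remain valid for $C$, provided that nonexpansive self mappings of nonempty weakly compact convex subsets of $L^2(\Omega;E)$ have fixed points.

An extension of Theorem~\ref{OAI}, quoted in \cite[Section~6]{Barroso} from a note of R.~Tanaka, gives fixed points on weakly compact convex sets in every space with the Radon--Nikod\'ym property. This property passes from $E$ to $L^2(\Omega;E)$ \cite{DU}. Granting that extension, the three theorems hold for weakly compact convex sets in all such spaces.
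\end{remark}

Our argument needs a fixed point theorem on $L^2(\Omega;C)$, whereas Bruck's hypotheses concern $C$ alone. So it does not settle his question in arbitrary Banach spaces.

\begin{problem}
Let $C$ be weakly compact and convex, and suppose that every nonexpansive self mapping of every nonempty closed convex subset of $C$ has a fixed point. Must every nonexpansive representation on $C$ have a focal point?
\end{problem}

\begin{problem}
For which discrete semigroups does every bounded nonexpansive representation on a closed convex subset of a reflexive space have a common fixed point? Is the class the same if only Hilbert spaces are allowed?
\end{problem}

\end{document}
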